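\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,amsmath}
\numberwithin{equation}{section}

\def\k{\mathbb{K}}
\def\ot{\otimes}
\def\eps{\varepsilon}
\def\id{\mathrm{id}}
\def\can{\mathrm{can}}
\def\cE{\mathcal{E}}
\def\cL{\mathcal{L}}
\def\cR{\mathcal{R}}
\def\co#1{\,\Box_{#1}\,}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{coro}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\newtheorem{rema}[theo]{Remark}

\title[Recognising noncommutative bundles]{Recognising noncommutative bundles with homogeneous fibres}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The algebra extensions $B\subseteq A$ that occur in the Brzezi\'nski--Szyma\'nski framework for bundles with homogeneous fibres are determined. First, the Hopf algebra symmetry used in that framework is replaced by a weaker condition on the canonical entwining. Then a converse is proved: a proper extension occurs, with $A$ as both the left and the right coinvariants, if and only if $A/B$ is on each side a generator and a direct sum of finitely generated projective modules. A second criterion, again involving only the bimodule $A/B$, decides when a single algebra can be made principal over both $A$ and $B$ in a compatible way. Examples show that the two criteria differ, and that neither guarantees a Hopf algebra symmetry.
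\end{abstract}

\maketitle

\section{Introduction}
A principal $G$-bundle and a subgroup $K\subseteq G$ give a bundle with fibre $G/K$. Brzezi\'nski and Szyma\'nski \cite{BS} carried this construction over to noncommutative algebra. Starting from a principal coalgebra extension $B\subseteq P$ with structure coalgebra $C$ and a coalgebra map $C\to D$, they represent the total space by the $D$-coinvariants $A$ of $P$, and the fibre by the $D$-coinvariants $X$ of $C$. They prove that $A\cong P\co{C}X$ is a projective left $B$-module. If a Hopf algebra with bijective antipode acts as a symmetry of these data, they prove also that $A$ is an algebra and that $A\ot_BA\cong P\co{D}X$. They regard their results as steps towards necessary conditions in which the ambient principal bundle no longer appears, and they point to the difficulty of recovering structural symmetries from a noncommutative fibration.

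Our aim is to obtain conditions on $B\subseteq A$ alone which are both necessary and sufficient. We begin by removing the Hopf algebra from the second result above. We then sharpen the projectivity of $A$ and show that the sharpened statement is the best possible, since every algebra extension that satisfies it is a bundle. This is the main part of the work, as the algebra $P$ and the coalgebras $C$ and $D$ all have to be constructed from the extension. The answer does not depend on the multiplication of $A$ but only on the bimodule $A/B$. For instance, a proper extension that is finitely generated on both sides is a bundle precisely when $A/B$ is a projective generator on both sides. In that case $P$ can be chosen principal over $A$ as well as over $B$.

The closest later work known to us is that of Carotenuto and \'O Buachalla \cite[Section~3]{CO}, who establish the isomorphisms of \cite{BS} for nested pairs of quantum homogeneous spaces inside a Hopf algebra. Wagner \cite{Wa} proposes developing a $C^*$-algebraic counterpart. Schauenburg and Schneider \cite{SS} give sufficient conditions for a Galois extension to remain Galois over a quotient coalgebra. In all these works the ambient principal bundle is given in advance. An intrinsic characterisation is known for a different class, the Galois extensions by bialgebroids, in terms of depth two \cite{Ka}.

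Section~\ref{sec.results} contains the definitions and the theorems. The examples of Section~\ref{sec.ex} mark the limits of these theorems. All the proofs are collected in Section~\ref{sec.proofs}.

\section{The criteria: results}\label{sec.results}
Algebras are associative, unital and non-zero, and all algebras and coalgebras are over an arbitrary field $\k$. We call a module {\em finitely decomposable} if it is a direct sum of finitely generated projective modules.

Let $P$ be an algebra and a right $C$-comodule, with coaction $\varrho(p)=\sum p_{(0)}\ot p_{(1)}$, and let $B$ be the largest subalgebra for which $\varrho$ is left linear. Following \cite{BH}, $B\subseteq P$ is a {\em principal $C$-extension} if:
\begin{itemize}
\item $\varrho(1)=1\ot e$ for a group-like element $e$;
\item $\can:P\ot_BP\to P\ot C$, $p\ot p'\mapsto p\varrho(p')$, is bijective;
\item with $\tau(c)=\can^{-1}(1\ot c)$, the entwining $\psi:C\ot P\to P\ot C$, $c\ot p\mapsto\can(\tau(c)p)$, is bijective;
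\item the multiplication $B\ot P\to P$ has a left $B$-linear, $C$-colinear section.
\end{itemize}
There is then a left coaction $\lambda(p)=\psi^{-1}(p\ot e)$. Its Galois map is $\can_L=\psi^{-1}\circ\can:p\ot p'\mapsto\lambda(p)p'$. For a coalgebra morphism $\pi:C\to D$ put $\bar e=\pi(e)$, $\bar\varrho=(\id\ot\pi)\circ\varrho$ and
\begin{equation}\label{data}
\begin{aligned}
A&=\{a\in P\mid\bar\varrho(a)=a\ot\bar e\},\\
\bar A&=\{a\in P\mid(\pi\ot\id)\lambda(a)=\bar e\ot a\},\\
X&=\{x\in C\mid(\id\ot\pi)\Delta(x)=x\ot\bar e\}.
\end{aligned}
\end{equation}
By \cite[Theorem~2.3]{BS}, $A$ is a projective left $B$-module, and $\varrho$ and $\can$ restrict to isomorphisms
\begin{equation}\label{BS.iso}
A\cong P\co{C}X,\qquad P\ot_BA\cong P\ot X.
\end{equation}

A {\em Hopf symmetry} is the additional structure assumed in \cite[Theorem~2.4]{BS}. It consists of a Hopf algebra $H$ with bijective antipode such that $P$ is a right $H$-comodule algebra, $C$ is a right $H$-module coalgebra, $\pi$ is a map of $H$-modules, and $\psi$ has the Doi--Koppinen form
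\begin{equation}\label{DK}
\psi(c\ot p)=\sum_i p_i\ot c\cdot h_i,
\end{equation}
where $p\mapsto\sum_ip_i\ot h_i$ is the coaction of $H$. We keep just one consequence of it.

\begin{defi}
The morphism $\pi$ is {\em entwined} if $\psi(\ker\pi\ot P)=P\ot\ker\pi$.
\end{defi}

If there is a Hopf symmetry, then $\ker\pi$ is an $H$-submodule. Hence $\pi$ is entwined, by \eqref{DK} and the similar formula for $\psi^{-1}$ in \cite[Remark~2.5]{BS}. The following theorem therefore contains \cite[Theorem~2.4]{BS}.

\begin{theo}\label{thm.direct}
For a principal $C$-extension $B\subseteq P$ and a coalgebra morphism $\pi:C\to D$, the following are equivalent.
\begin{enumerate}
\item[(a)] $\pi$ factors through an entwined morphism $C\to D'$ such that $C\co{D'}C=C\co{D}C$.
\item[(b)] $A=\bar A$ is a subalgebra of $P$, and $\can$ and $\can_L$ restrict to isomorphisms $A\ot_BP\cong P\co{D}C$ and $P\ot_BA\cong C\co{D}P$.
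\end{enumerate}
If these conditions hold, in particular if $\pi$ is entwined, then multiplication gives an isomorphism
\begin{equation}\label{iso.V}
A\ot_B(P\co{C}V)\cong P\co{D}V
\end{equation}
for every left $C$-comodule $V$, and $\can$ restricts to $A\ot_BA\cong P\co{D}X$.
\end{theo}

We now reverse the point of view and take an extension of algebras as given.

\begin{defi}
An algebra extension $B\subseteq A$ is a {\em bundle} (with homogeneous fibre) if there are a principal $C$-extension $B\subseteq P$ containing $A$ as an intermediate algebra, and a coalgebra morphism $\pi:C\to D$, for which both spaces of coinvariants of $P$ in \eqref{data} are equal to $A$. We call $(P,C,\pi)$ a {\em realisation}. The extension is an {\em entwined bundle} if it has a realisation with $\pi$ entwined.
\end{defi}

The extension $B\subseteq B$ is trivially an entwined bundle. The other bundles are described by our main result.

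\begin{theo}\label{thm.main}
A proper algebra extension $B\subsetneq A$ is a bundle if and only if $A/B$ is a finitely decomposable generator both as a left and as a right $B$-module.
\end{theo}

The criterion for entwined bundles needs some notation. If $Z$ is a $B$-bimodule and $g,f$ are idempotent matrices over $B$ of sizes $n',n$, write
$$
Z(g,f)=g\,Z^{n'\times n}f.
$$
Thus $Z(1,f)\cong Z\ot_BB(1,f)$ is a left module of rows, and $Z(f,1)$ is a right module of columns.

\begin{defi}
Let $M$ be a $B$-bimodule, $\cE$ a set of non-zero idempotent matrices over $B$, and $f,g\in\cE$. An {\em $\cE$-sum} is a module isomorphic to a (possibly empty) direct sum of left modules $B(1,h)$, or of right modules $B(h,1)$, with $h\in\cE$. A {\em link from $g$ to $f$} is an element $m\in M(g,f)$ such that the maps
\begin{equation}\label{link}
\begin{aligned}
B(1,g)&\longrightarrow M(1,f),&x&\longmapsto xm,\\
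B(f,1)&\longrightarrow M(g,1),&y&\longmapsto my,
\end{aligned}
\end{equation}
are injective and their cokernels are $\cE$-sums. We say that $M$ is {\em linked} if there is a set $\cE$ containing $1$ in which every element is the source of a link and the target of a link.
\end{defi}

For example, a bimodule that has a left basis and a right basis with an element in common is linked, with $\cE=\{1\}$.

\begin{theo}\label{thm.tower}
For a proper algebra extension $B\subsetneq A$, the following are equivalent.
\begin{enumerate}
\item[(a)] $B\subseteq A$ is an entwined bundle.
\item[(b)] There is a realisation in which $\pi$ is entwined and surjective, and $\bar\varrho$ makes $A\subseteq P$ a principal $D$-extension.
\item[(c)] The bimodule $A/B$ is linked.
\end{enumerate}
\end{theo}

Statement (b) is the full classical picture, in which the principal $G$-bundle is also a principal $K$-bundle over the total space. It is obtained in \cite[Remark~2.6]{BS} under splitting and injectivity assumptions on $\pi$. Theorem~\ref{thm.tower} shows that for an entwined bundle it can always be achieved by changing the realisation. In many situations the links exist automatically.

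\begin{coro}\label{cor}
Let $B\subsetneq A$ satisfy one of the following:
\begin{enumerate}
\item $A$ is finitely generated as a left and as a right $B$-module;
\item all projective left and right $B$-modules are finitely decomposable;
\item $A/B$ is free of infinite rank on both sides.
\end{enumerate}
Then the conditions of Theorem~\ref{thm.tower} hold if and only if $A/B$ is a projective generator on both sides.
\end{coro}

Case (2) covers commutative Noetherian bases \cite{Ba}. It also shows that every extension of a division algebra is an entwined bundle, whatever its left and right dimensions.

\begin{rema}
One might hope that the condition of Theorem~\ref{thm.main} always yields an entwined bundle, or even a Hopf symmetry. The next section shows that both hopes are false: neither of the implications
$$
\text{Hopf symmetry}\ \Longrightarrow\ \text{entwined bundle}\ \Longrightarrow\ \text{bundle}
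$$
can be reversed, even if the realisation is allowed to change. We do not characterise the extensions that admit a Hopf symmetry. The realisations we construct are large and depend on choices.
\end{rema}

\section{Examples}\label{sec.ex}

\subsection{Bundles over two points}
By Theorem~\ref{thm.main}, $\k\times\k\subseteq\k^m\times\k^n$ is a bundle if and only if $m=n=1$ or $m,n\geq2$. The case $(m,n)=(1,2)$ shows that it is not enough for $A$ itself to be a finitely generated projective generator on both sides.

For $(m,n)=(2,3)$ put $c=(0,1)\in B$. In any realisation \eqref{BS.iso} gives $P^2\oplus Pc\cong P^d$, where $d=\dim X$. If $d\leq2$, then $P^2$ is isomorphic to a proper direct summand of itself. If $d\geq3$, the same is true of $P^3\cong P^d\oplus P(1-c)$. So $P$ is never stably finite. Algebras with this defect, which appear in our construction, cannot be avoided in general.

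\subsection{An entwined bundle with no Hopf symmetry}
Let $B=\k$, and let $A$ be the commutative algebra with basis $1,z,a_1,a_2,\dots$, where the $a_n$ are orthogonal idempotents and $z^2=za_n=0$. This is an entwined bundle by Corollary~\ref{cor}. We claim that in no realisation does $\psi$ have the form \eqref{DK}, even with $H$ only a bialgebra.

Suppose it does. Then $\psi(C\ot z)\subseteq W\ot C$ and $\varrho(z)\in P\ot C_0$ for some finite-dimensional subspaces $W\subseteq P$ and $C_0\subseteq C$. Let $\chi$ be the character of $A$ that kills $z$ and all the $a_n$, so that $az=\chi(a)z$. By \eqref{BS.iso}, $\tau(X)$ generates the left $P$-module $P\ot A$. For $x\in X$ put $\theta(x)=(\id\ot\chi)\tau(x)$. Then
$$
\theta(x)\varrho(z)=\can(\theta(x)\ot z)=\psi(x\ot z)\in W\ot C_0.
$$
Since $p\mapsto\can(p\ot z)$ is injective, $\theta(X)$ is finite-dimensional. The left $P$-linear map $P\ot A\to P$, $p\ot a\mapsto p(a-\chi(a))$, sends $\tau(x)$ to $\eps(x)-\theta(x)$. Its image $P\ker\chi$ is therefore finitely generated, and so equals $Pz+Pa_1+\dots+Pa_n$ for some $n$. Right multiplication by $a_{n+1}$ annihilates this left ideal but fixes its element $a_{n+1}$, a contradiction.

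In particular, there are coalgebra-Galois extensions whose entwining is not induced by a Doi--Koppinen datum. Their existence was queried at the end of \cite[Section~1]{SS}.

\subsection{A bundle that is not entwined}
Let $J=x(x-1)\k[x]$ and
$$
B'=\begin{pmatrix}\k+J&J\\ \k[x]&\k[x]\end{pmatrix}.
$$
Let $F,F'$ be the left ideals formed by the first and second columns, and let $I=FB'$ be the trace ideal of $F$. Then $B'/I=\k[x]/J=\k\times\k$. For a projective left $B'$-module $Q$, let $d(Q)=(d_0,d_1)$ be the dimensions of the two components of $Q/IQ$.

An idempotent in $M_n(B')\subseteq M_{2n}(\k[x])$ has the same rank at $x=0$ and at $x=1$. At these two points it is block triangular, with the same upper left block, so the lower right blocks have equal ranks. Hence $d_0=d_1$ whenever $Q$ is finitely decomposable.

Every projective module over the quotient by the trace ideal of a projective module lifts to a projective module \cite[Section~3]{HP}. So there are projective $B'$-modules $Q_0,Q_1$ with $d(Q_0)=(1,0)$ and $d(Q_1)=(0,1)$. As $d(F')=(1,1)$, for some cardinal $\aleph$ there is an epimorphism $F'\oplus F^{(\aleph)}\to Q_0\oplus Q_1$ that is bijective modulo $I$. Its kernel $Q'$ is projective with $IQ'=Q'$, and thus is a direct summand of a sum of copies of $F$. For $\aleph$ large, Eilenberg's swindle gives $Q_0\oplus Q_1\oplus F^{(\aleph)}\cong F'\oplus F^{(\aleph)}$. After adding $F^{(\aleph)}$ to $Q_0$ we may therefore assume that $Q_0\oplus Q_1$ is finitely decomposable.

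Let $B=B'\times\k\times\k$, with corresponding central idempotents $c,c_0,c_1$. Let $B$ act on $Q_i$ through $B'$ on the left and through $\k c_i$ on the right. Take the square-zero extension
$$
A=B\oplus M,\qquad M=B\oplus Bc_1\oplus Q_0\oplus Q_1.
$$
It is a bundle by Theorem~\ref{thm.main}. However, the left module
$$
cA\ot_BA\cong(cA)^2\oplus Q_0^2\oplus Q_1^3\cong B'^4\oplus Q_0^4\oplus Q_1^5
$$
has $d=(8,9)$, so $A\ot_BA$ is not finitely decomposable. For an entwined bundle, $A\ot_BA\cong P\co{C}(C\co{D}X)$ is finitely decomposable by Lemma~\ref{lem.assoc} below. Hence this bundle is not entwined.

\section{The criteria: proofs}\label{sec.proofs}

\subsection{Associated modules}
In this subsection $B\subseteq P$ is a principal $C$-extension. We write $\Gamma(V)=P\co{C}V$ for a left comodule $V$, and $\Gamma'(W)=W\co{C}P$ for a right comodule $W$. We use three known facts.
\begin{itemize}
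\item $P$ is faithfully flat over $B$ on both sides \cite[Theorem~2.5]{BH}.
\item $\Gamma(V)$ is finitely generated projective if $\dim V<\infty$ \cite[Theorem~3.1]{BH}.
\item Principality is left-right symmetric, with $\varrho,\can,\psi$ exchanged for $\lambda,\can_L,\psi^{-1}$; see \cite[Section~2]{BH} and \cite[Section~2]{BS}.
\end{itemize}
By the last of these, every statement below has a mirror image.

\begin{lemm}\label{lem.assoc}
Let $V$ be a left $C$-comodule.
\begin{enumerate}
\item $Z\ot_B\Gamma(V)\cong(Z\ot_BP)\co{C}V$ for every right $B$-module $Z$.
\item Multiplication gives $P\ot_B\Gamma(V)\cong P\ot V$, and $\Gamma$ is exact.
\item $\Gamma(V)$ is isomorphic to a direct sum of modules $\Gamma(V_i)$ with $\dim V_i<\infty$. In particular it is finitely decomposable.
\end{enumerate}
\end{lemm}
\begin{proof}
The natural map in (1) is bijective if $P$ is replaced by $B\ot P$, and $P$ is a direct summand of $B\ot P$ as a $B$-module and $C$-comodule. Taking $Z=P$ and applying $\can$ gives the isomorphism in (2). Exactness follows by faithful flatness.

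For (3), write $V$ as the union of a continuous well-ordered chain of subcomodules with finite-dimensional successive quotients $V_i$. The functor $\Gamma$ is exact and preserves directed unions. So $\Gamma(V)$ has a continuous filtration with projective quotients $\Gamma(V_i)$, and it is their direct sum.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm.direct}]
Assume (a). For $C$-comodules $W$ and $V$, the space $W\co{D}V$ is the preimage of $W\ot(C\co{D}C)\ot V$ under the tensor product of the coactions. Hence replacing $D$ by the image of $C$ in $D'$ changes no such cotensor product. In particular it does not change $A=P\co{D}\k e$, $\bar A$ or $X$. We may thus assume that $\pi$ is entwined and surjective.

Transport the $P$-bimodule structure of $P\ot_BP$ to $P\ot C$, so that $(p\ot c)\cdot p'=p\psi(c\ot p')$. It descends to $P\ot D$, and $\bar\varrho(p)=(1\ot\bar e)\cdot p$. Thus $A$ is the centraliser of $1\ot\bar e$, a subalgebra containing $B$. An element $a$ lies in $A$ if and only if $\psi(e\ot a)-a\ot e\in P\ot\ker\pi$. Applying $\psi^{-1}$, this is equivalent to $e\ot a-\lambda(a)\in\ker\pi\ot P$. So $A=\bar A$.

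The algebra $A$ is the equaliser of the right $B$-linear maps $\bar\varrho$ and $p\mapsto p\ot\bar e$ from $P$ to $P\ot D$. Apply the exact functor $-\ot_BP$. For any right $P$-module $Z$, the map $\can$ induces $Z\ot_BP\cong Z\ot C$, $z\ot p\mapsto\sum z\cdot p_{(0)}\ot p_{(1)}$. Under these identifications the two maps become $\bar\varrho\ot\id$ and $\id\ot(\pi\ot\id)\Delta$. Hence $A\ot_BP\cong P\co{D}C$, and (b) follows by symmetry. By Lemma~\ref{lem.assoc}(1),
$$
A\ot_B\Gamma(V)\cong(A\ot_BP)\co{C}V\cong(P\co{D}C)\co{C}V\cong P\co{D}V.
$$
This is \eqref{iso.V}. The case $V=X$ and \eqref{BS.iso} give the last assertion of the theorem.

Now assume (b). We use the construction behind the dominion factor coalgebras of \cite{Sk}. Let $\partial=\eps\ot\id-\id\ot\eps:C\co{D}C\to C$, and let $I\subseteq\ker\pi$ be its image. On the $C$-bicomodule $C\co{D}C$ we have $\eps\partial=0$ and
$$
\Delta\partial=(\partial\ot\id)(\id\ot\Delta)+(\id\ot\partial)(\Delta\ot\id),
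$$
$$
\id\ot\Delta-\Delta\ot\id=(\id\ot\partial\ot\id)(\Delta\ot\Delta).
$$
So $I$ is a coideal, and $D'=C/I$ satisfies $C\co{D'}C=C\co{D}C$. By flatness and (b),
$$
P\ot(C\co{D}C)\cong P\ot_B(P\co{D}C)\cong P\ot_BA\ot_BP.
$$
Here $p\ot a\ot p'$ corresponds to $\sum p\varrho(ap'_{(0)})\ot p'_{(1)}$, which $\id\ot\partial$ sends to $\can(pa\ot p'-p\ot ap')$. Thus $P\ot I=\can(\Omega)$, where $\Omega$ is the kernel of $P\ot_BP\to P\ot_AP$. Symmetrically $I\ot P=\can_L(\Omega)$. Therefore $\psi(I\ot P)=P\ot I$.
\end{proof}

\begin{lemm}\label{lem.nec}
If $B\subsetneq A$ is a bundle, then $M=A/B$ is a finitely decomposable generator on both sides.
\end{lemm}
\begin{proof}
The left module $M\cong\Gamma(X/\k e)$ is finitely decomposable by Lemma~\ref{lem.assoc}. Since $A=\bar A$, so is the right module $M$. Let $T$ be the trace ideal of this right module. Then $MT=M$, that is, $A=B+AT$. Suppose that $T\neq B$, so that $1\notin PT$ by faithful flatness.

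For $x\in X$ we have $\tau(x)\in P\ot_BA$ by \eqref{BS.iso}. Hence $\tau(x)\in p\ot1+(P\ot_BP)T$ for some $p\in P$. Applying $\can_L$ gives $x\ot1\equiv\lambda(p)$ modulo $C\ot PT$. Applying the counit then gives $p\equiv\eps(x)$ modulo $PT$. As $\lambda$ is right $B$-linear, $(x-\eps(x)e)\ot1\in C\ot PT$. Thus $X=\k e$ and $A=B$, a contradiction. So $M$ is a right generator, and by symmetry a left generator.
\end{proof}

\begin{lemm}\label{lem.big}
Let $M$ be a $B$-bimodule that is a right generator, and let $f$ be an idempotent matrix over $B$. There is a finite set $F\subseteq M(1,f)$ with the following property: if $m\in M(g,f)$ and $F\subseteq B(1,g)m$, then the second map in \eqref{link} is a split monomorphism.
\end{lemm}
\begin{proof}
Choose right linear maps $\phi_i:M\to B$ and elements $m_i\in M$ with $\sum_i\phi_i(m_i)=1$. Let $F$ consist of the elements $m_if^j$, where $f^j$ is the $j$th row of $f$. If $m_if^j=x_{ij}m$ with $x_{ij}\in B(1,g)$, then the $j$th entry of any $y\in B(f,1)$ is $f^jy=\sum_i\phi_i(x_{ij}my)$. So $z\mapsto f\cdot\bigl(\sum_i\phi_i(x_{ij}z)\bigr)_j$ is a retraction.
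\end{proof}

\begin{lemm}\label{lem.linked}
If $B\subsetneq A$ is an entwined bundle, then $M=A/B$ is linked.
\end{lemm}
\begin{proof}
Let $\cE$ consist of the non-zero idempotent matrices $f$ such that $B(1,f)\cong\Gamma(V)$ for a finite-dimensional $V$. Taking $V=\k e$ shows that $1\in\cE$.

Choose a basis of such a $V$, with matrix of coefficients $(c_{ij})$. View $P\ot V$ as a space of rows and $V^*\ot P$ as a space of columns. The isomorphism $B(1,f)\to\Gamma(V)$ is $x\mapsto xU$ for a rectangular matrix $U=fU$ over $P$, which we call a trivialisation of $V$. By Lemma~\ref{lem.assoc}(2) there is a matrix $U^{-1}=U^{-1}f$ with $UU^{-1}=f$ and $U^{-1}U=1$. Then $\tau(c_{ij})=\sum_kU^{-1}_{ik}\ot U_{kj}$. Applying $\can_L$ and multiplying by $U^{-1}$ gives $\lambda(U^{-1}_{ik})=\sum_jc_{ij}\ot U^{-1}_{jk}$. So $y\mapsto U^{-1}y$ maps $B(f,1)$ to $\Gamma'(V^*)$. This map becomes bijective after $-\ot_BP$, hence is bijective. It follows that the definition of $\cE$ is left-right symmetric. By Lemma~\ref{lem.assoc}(3), all values of $\Gamma$ and $\Gamma'$ are $\cE$-sums.

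Fix $f\in\cE$, with $V$ and $U$ as above. By \eqref{iso.V}, $\Gamma(C\co{D}V)\cong P\co{D}V=A(1,f)U$. Therefore $\Gamma((C\co{D}V)/V)\cong M(1,f)$. By Lemma~\ref{lem.nec} we may take the set $F$ of Lemma~\ref{lem.big}. Choose a finite-dimensional subcomodule $V'$ of $(C\co{D}V)/V$ with $F\subseteq\Gamma(V')$. Let $U'$ be a trivialisation of $V'$, with idempotent $g$, and let $\tilde V$ be the preimage of $V'$ in $C\co{D}V$.

The map $r=\eps\ot\id:\tilde V\to V$ is a $D$-colinear retraction. Conversely, $r$ determines the inclusion $\tilde V\to C\co{D}V$ as the coaction followed by $\id\ot r$. Since $\Gamma(V')$ is projective, $\tilde V=V\oplus\ker r$ has a block triangular trivialisation. The rows of its lower left block lie in $(\id\ot r)\Gamma(\tilde V)\subseteq P\co{D}V$. So this trivialisation and its inverse are
$$
\begin{pmatrix}U&0\\ aU&U'\end{pmatrix},\qquad
\begin{pmatrix}U^{-1}&0\\ -U'^{-1}a&U'^{-1}\end{pmatrix},\qquad a\in A(g,f).
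$$
Let $m\in M(g,f)$ be the class of $a$. The first matrix shows that $x\mapsto xm$ is the image under $\Gamma$ of the inclusion $V'\to(C\co{D}V)/V$. Hence this map is injective and its cokernel is an $\cE$-sum.

The dual decomposition of $\tilde V^*$ gives a $D$-colinear retraction $\tilde V^*\to V'^*$. In the same way this induces a $C$-colinear map $V^*\to(V'^*\co{D}C)/V'^*$. The second matrix shows that its image under $\Gamma'$ is $y\mapsto-my$. So the cokernel of $y\mapsto my$ is an $\cE$-sum too. This map is injective by Lemma~\ref{lem.big}, and in particular $g\neq0$. Thus $m$ is a link with target $f$. By symmetry there is also a link with source $f$.
\end{proof}

\subsection{Frames}
We shall build principal extensions from explicit bases. The coalgebras are incidence coalgebras of a variant of Leroux's M\"obius categories \cite{Le}. The bases are matrix versions of the convolution invertible maps that define trivial coalgebra bundles \cite{BM}.

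A {\em M\"obius system} consists of a set $\Lambda$, a set of vertices $G$ with a base point $o$, maps $s,t:\Lambda\to G$, and an associative product on $\Lambda\sqcup\{0\}$ with $0$ absorbing, such that:
\begin{itemize}
\item if $\alpha\beta\neq0$, then $t\alpha=s\beta$, $s(\alpha\beta)=s\alpha$ and $t(\alpha\beta)=t\beta$;
\item there are identities $1_i$, $i\in G$, with $s1_i=t1_i=i$ and $1_{s\alpha}\alpha=\alpha=\alpha1_{t\alpha}$;
\item each $\alpha\in\Lambda$ has only finitely many factorisations into non-identities.
\end{itemize}
The {\em length} of $\alpha$ is the greatest number of factors in such a factorisation. Identities have length zero, since a non-trivial factorisation could be repeated. The space $\k\Lambda$ is a coalgebra with $\Delta(\alpha)=\sum_{\alpha=\beta\gamma}\beta\ot\gamma$, and with $\eps$ the indicator function of the identities. We put $e=1_o$. For families of matrices indexed by $\Lambda$ we write $(x*y)_\alpha=\sum_{\alpha=\beta\gamma}x_\beta y_\gamma$.

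A {\em labelling} over an algebra $S$ assigns to each vertex $i$ a non-zero idempotent matrix $f_i$ over $S$, with $f_o=1$. We abbreviate $Z(f_i,f_j)$ to $Z(i,j)$. An {\em inverse pair} in an algebra $P\supseteq S$ consists of columns $u_\alpha\in P(s\alpha,o)$ and rows $v_\alpha\in P(o,t\alpha)$ with
$$
u_e=v_e=1,\qquad(v*u)_\alpha=\eps(\alpha),\qquad(u*v)_\alpha=\eps(\alpha)f_{s\alpha}.
$$
Its {\em left map} and {\em right map} are
$$
\begin{aligned}
\bigoplus_\alpha S(o,s\alpha)&\longrightarrow P,&(x_\alpha)&\longmapsto\sum_\alpha x_\alpha u_\alpha,\\
\bigoplus_\alpha S(t\alpha,o)&\longrightarrow P,&(y_\alpha)&\longmapsto\sum_\alpha v_\alpha y_\alpha.
\end{aligned}
$$
The pair is a {\em partial frame} over $S$ if both maps are split monomorphisms of $S$-modules. It is a {\em frame} if both are bijective.

We test these properties by {\em triangularity}. Suppose that $\phi:\bigoplus U_k\to\bigoplus Z_k$ is a module map, the index set is well-ordered, and $\phi(U_k)\subseteq\bigoplus_{k'\leq k}Z_{k'}$. If all the diagonal components $U_k\to Z_k$ are split monomorphisms, or all are bijective, then the same is true of $\phi$. Indeed, composing $\phi$ with the sum of their retractions gives a unitriangular map, which is invertible.

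\begin{lemm}\label{lem.frame}
A frame makes $S\subseteq P$ a principal $\k\Lambda$-extension, with
$$
\varrho(xu_\alpha)=\sum_{\alpha=\beta\gamma}xu_\beta\ot\gamma,\qquad
\lambda(v_\alpha y)=\sum_{\alpha=\beta\gamma}\beta\ot v_\gamma y.
$$
\end{lemm}
\begin{proof}
The formulae define a left $S$-linear right coaction and a right $S$-linear left coaction, and $\varrho(1)=1\ot e$. If $p=\sum x_\alpha u_\alpha$, then the coefficient of $u_{1_{s\alpha}}\ot\alpha$ in $\varrho(p)$ is $x_\alpha$. So $\varrho(p)=p\ot e$ forces $p\in S$, and $S$ is the algebra of coinvariants.

Put $\tau(\alpha)=\sum_{\alpha=\beta\gamma}v_\beta\ot u_\gamma\in P\ot_SP$, with summation over the matrix index understood. The identity for $v*u$ gives $\can(\tau(\alpha))=1\ot\alpha$. The identity for $u*v$ gives
$$
\sum_{\alpha=\beta\gamma}xu_\beta\tau(\gamma)=x\ot u_\alpha=1\ot xu_\alpha.
$$
Hence $p\ot c\mapsto p\tau(c)$ is inverse to $\can$. Symmetrically, $c\ot p\mapsto\tau(c)p$ is inverse to $p\ot p'\mapsto\lambda(p)p'$. So $\psi$ is bijective and $\psi^{-1}(p\ot e)=\lambda(p)$. Finally, $xu_\alpha\mapsto x\ot u_\alpha\in S\ot P$ is an $S$-linear colinear section of the multiplication.
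\end{proof}

The next lemma starts by adjoining elements that make projective modules free, in the spirit of Bergman's universal constructions \cite{Be1}.

\begin{lemm}\label{lem.start}
Every M\"obius system labelled over an algebra $A$ has a partial frame over $A$ in some algebra $P_0\supseteq A$ that is free over $A$ on both sides.
\end{lemm}
\begin{proof}
Let $R_1$ be generated by $A$ and by symbols $\mathsf y$ and $\mathsf x_\phi$, for $\phi\in\mathrm{Hom}_\k(A,\k)$, subject to $\mathsf x_\phi a\mathsf y=\phi(a)$ for all $a\in A$. Fix a basis $\{1\}\sqcup\mathcal B$ of $A$. The relations shorten the words $bb'$, $\mathsf x_\phi\mathsf y$ and $\mathsf x_\phi b\mathsf y$, where $b,b'\in\mathcal B$. The only ambiguities are the words $bb'b''$, and these resolve by associativity in $A$. By the diamond lemma \cite{Be2}, the irreducible words form a basis of $R_1$. So $R_1$ is the direct sum of $A$ and the free $A$-bimodule on the irreducible words that begin and end with new symbols. Every non-zero element of $A$ generates $R_1$ as an ideal.

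Let $L$ be the endomorphism algebra of an infinite-dimensional vector space, so that $L\cong L^2$ as a left module. Put $R=R_1\ot L$. Then $R/A$ is free over $A$ on both sides. For a vertex $i$, the module $Q=R(o,i)=R_1(o,i)\ot L$ is a finitely generated projective generator. As $Q\cong Q^2$ and $R\cong R^2$, each of $Q$ and $R$ is a direct summand of the other, and then $Q\cong Q\oplus R\cong R$. Thus there are $w_i\in R(i,o)$ and $w_i'\in R(o,i)$ with $w_iw_i'=f_i$ and $w_i'w_i=1$. We take $w_o=w_o'=1$. The map $A(o,i)\to R$, $x\mapsto xw_i$, is injective with projective cokernel $(R/A)(o,i)$, so it splits. Likewise $y\mapsto w_i'y$ is a split monomorphism.

Let $P_0$ be the square-zero extension of $R$ by the free $R$-bimodule on symbols $\zeta_\alpha$, $\alpha\neq e$, and put $\zeta_e=0$. Then
$$
u_\alpha=w_{s\alpha}(\eps(\alpha)+\zeta_\alpha),\qquad v_\alpha=(\eps(\alpha)-\zeta_\alpha)w'_{t\alpha}
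$$
is an inverse pair. It is a partial frame by triangularity with respect to $P_0=R\oplus\bigoplus_{\alpha\neq e}R\zeta_\alpha R$, with $e$ placed first and matched with $R$.
\end{proof}

For a set $K$, let $\Lambda[K]=\Lambda\sqcup(\Lambda\times K)$ be the M\"obius system on the same vertices in which $(\alpha,\kappa)$ has the same source and target as $\alpha$, and
$$
\alpha(\beta,\kappa)=(\alpha,\kappa)\beta=(\alpha\beta,\kappa),\qquad(\alpha,\kappa)(\beta,\kappa')=0.
$$
Here $(0,\kappa)$ is read as $0$.

\begin{lemm}\label{lem.complete}
Let $S\neq\k$, and let $P_0\supseteq S$ be projective over $S$ on both sides. Every partial frame over $S$ for $\Lambda$ in $P_0$ extends to a frame for some $\Lambda[K]$ in some algebra $P\supseteq P_0$.
\end{lemm}
\begin{proof}
Throughout the proof $u,v$ denote the given families on $\Lambda$. In any algebra $P\supseteq P_0$, arbitrary functions $z^\kappa:\Lambda\to P$, $\kappa\in K$, extend them to an inverse pair for $\Lambda[K]$ by
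$$
u_{(\alpha,\kappa)}=(u*z^\kappa)_\alpha,\qquad v_{(\alpha,\kappa)}=-(z^\kappa*v)_\alpha.
$$
Suppose that such functions give a partial frame in a square-zero extension $P_n=P_0\oplus J_n$, with $J_n$ a free $P_0$-bimodule. We start with $J_0=0$ and no functions. We show how to enlarge $J_n$ and add functions so as to obtain a partial frame whose left map has $P_n$ in its image.

Let $Q$ be a complement in $P_n$ to the image of the present left map. It is a projective $S$-module. The left $S$-module $P_0\ot P_0$ is projective, and it has $S$ as a direct summand because $u_e=1$. By Eilenberg's swindle we may therefore assume, after adding enough free generators to $J_n$, that $Q$ is free.

Fix $b\in S\setminus\k$. For each element $q$ of a basis of $Q$ proceed as follows. Adjoin to $J_n$ new free generators $\xi_\alpha$ for $\alpha\in\Lambda$, and $\eta_\alpha$ for $\alpha\neq e$, and put
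$$
\eta_e=b\xi_e.
$$
Let $\hat q_e=q$, and let $\hat q_\alpha$ be the zero column for $\alpha\neq e$. Add the two functions $\xi$ and $\eta+v*\hat q$. Call the resulting algebra $P_{n+1}$.

The new columns are $u*\xi$ and $u*\eta+\hat q$. Their values at $e$ are $\xi_e$ and $b\xi_e+q$. After an elementary automorphism of the domain of the left map, these become $\xi_e$ and $q$. The old summands, together with those belonging to the elements $q$, now map bijectively onto $P_n$. Place them first, then the summands belonging to the $\xi_\alpha$ in order of length, and then those belonging to the $\eta_\alpha$, $\alpha\neq e$, in order of length. The left map is triangular with respect to $P_n$ and the bimodules $P_0\xi_\alpha P_0$ and $P_0\eta_\alpha P_0$. Its remaining diagonal components are $x\mapsto xu_{1_{s\alpha}}\xi_\alpha$ and $x\mapsto xu_{1_{s\alpha}}\eta_\alpha$. These are split monomorphisms because $x\mapsto xu_{1_{s\alpha}}$ is one. So the left map is a split monomorphism whose image contains $P_n$.

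Modulo $P_n$, the new rows are $-\xi*v$ and $-\eta*v$. Since $1$ and $b$ are linearly independent over $\k$, all the $\xi_\alpha$ and $\eta_\alpha$, now including $\eta_e$, form part of a basis of the right $P_0$-module $P_{n+1}/P_n$. The right map is triangular with respect to $P_n$ and the modules $\xi_\alpha P_0$ and $\eta_\alpha P_0$, whose sum is a direct summand of $P_{n+1}$. Its new diagonal components $y\mapsto-\xi_\alpha v_{1_{t\alpha}}y$ and $y\mapsto-\eta_\alpha v_{1_{t\alpha}}y$ are split monomorphisms. So we again have a partial frame.

Now alternate this step with its mirror image, and let $P=\bigcup_nP_n$. In the union both maps are injective, and both have every $P_n$ in their image.
\end{proof}

\subsection{Construction of the bundles}
To pass from a frame over $A$ to a frame over $B$ we use M\"obius systems of the form $\Sigma=\Lambda\sqcup N$. Here $\Lambda$ is a M\"obius system on the same vertices, $\Lambda N\cup N\Lambda\subseteq N\cup\{0\}$, and $NN=\{0\}$. Then $\k N$ is a coideal of $\k\Sigma$, with quotient $\k\Lambda$.

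An inverse pair $(u,v)$ for $\Lambda$ in $P\supseteq A$, extended by zero, is an inverse pair for $\Sigma$. If a family $a_\sigma\in A(s\sigma,t\sigma)$ vanishes on $\Lambda$, then $a*a=0$. Consequently
\begin{equation}\label{twist}
\tilde u=u+a*u,\qquad\tilde v=v-v*a
\end{equation}
is again an inverse pair for $\Sigma$, and it agrees with $(u,v)$ on $\Lambda$. The following lemma lets a single family $a$ record both the left and the right decompositions supplied by links.

\begin{lemm}\label{lem.biset}
Let $\cR$ and $\cL$ be sets of arrows on a vertex set $G$. Assume that each vertex is the source of exactly one arrow, and the target of exactly one arrow, in $N_0=\cR\cap\cL$. Then there is a M\"obius system $\Sigma=\Lambda\sqcup N$ as above, with $\cR\cup\cL\subseteq N$, for which multiplication gives bijections onto $N$ from both
$$
\{(r,\gamma)\in\cR\times\Lambda\mid tr=s\gamma\}\quad\text{and}\quad
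\{(\beta,l)\in\Lambda\times\cL\mid t\beta=sl\}.
$$
\end{lemm}
\begin{proof}
Take an infinite cardinal $\aleph>|\cR\cup\cL|$. Let $\Lambda$ be the set of paths in a quiver with $\aleph$ edges from $i$ to $j$ for all $i,j\in G$. For $l\in\cL\setminus N_0$, let $n_l\in N_0$ have the same source as $l$, and choose pairwise distinct edges $\alpha_l$ from $tn_l$ to $tl$. For $r\in\cR\setminus N_0$, let $n_r\in N_0$ have the same target as $r$, and choose pairwise distinct edges $\beta_r$ from $sr$ to $sn_r$.

Consider the composable pairs $(l,\alpha)$, with $l\in\cL$ and $\alpha$ an edge, other than the pairs $(n_{l'},\alpha_{l'})$. Consider also the composable pairs $(\beta,r)$, with $\beta$ an edge and $r\in\cR$, other than the pairs $(\beta_{r'},n_{r'})$. For any given source and target there are exactly $\aleph$ pairs of each kind. Choose a bijection $(l,\alpha)\leftrightarrow(\beta,r)$ between the two kinds that preserves source and target. Let $N$ be the set with commuting left and right actions of the path category $\Lambda$ that is generated by $\cR\cup\cL$, subject to
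$$
n_l\alpha_l=l,\qquad\beta_rn_r=r,\qquad l\alpha=\beta r\ \text{ whenever }(l,\alpha)\leftrightarrow(\beta,r).
$$

These relations express each $r\in\cR$ as a path followed by an element of $\cL$. They also provide exactly one rule that expresses in this form each composable product $l\alpha$ with $\alpha$ an edge. Hence $N=\Lambda\cL$. As $\Lambda$ is free on its edges, the same rules define a right action on the set of formal products $\beta l$, $\beta\in\Lambda$. This action commutes with the obvious left action and satisfies the relations. So distinct formal products are distinct in $N$, and in particular $\cR\cup\cL$ embeds in $N$. This gives the second bijection, and the first follows by symmetry.

Declare all products not yet defined to be $0$. By the two bijections, an element of $N$ has only finitely many factorisations $\beta\nu\gamma$ with $\beta,\gamma\in\Lambda$ and $\nu\in N$. So $\Lambda\sqcup N$ is a M\"obius system.
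\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm.tower}]
Clearly (b) implies (a), and (a) implies (c) by Lemma~\ref{lem.linked}. Assume that $M=A/B$ is linked, by means of a set $\cE$. Through each $f\in\cE$ choose a chain of links that is infinite in both directions. The disjoint union of these chains is a quiver with vertex set $G=\cE\times\mathbb Z$. It is labelled over $B$, and $(f,0)$ has label $f$. Let $o=(1,0)$, let $N_0$ be the set of its arrows, and let $m_n\in M(sn,tn)$ be the link attached to $n\in N_0$.

The cokernels in \eqref{link} are $\cE$-sums, hence projective. We can therefore enlarge $N_0$ to sets of arrows $\cR$ and $\cL$, with $\cR\cap\cL=N_0$, and choose $m_\nu\in M(s\nu,t\nu)$ for the new arrows $\nu$, so that for every vertex $i$ the maps
\begin{equation}\label{decomp}
\begin{aligned}
\bigoplus_{r\in\cR,\ tr=i}B(o,sr)&\longrightarrow M(o,i),&(x_r)&\longmapsto\sum x_rm_r,\\
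\bigoplus_{l\in\cL,\ sl=i}B(tl,o)&\longrightarrow M(i,o),&(y_l)&\longmapsto\sum m_ly_l,
\end{aligned}
\end{equation}
are bijective.

Take $\Sigma=\Lambda\sqcup N$ from Lemma~\ref{lem.biset}. As $A\neq\k$, Lemmas~\ref{lem.start} and~\ref{lem.complete} give an algebra $P\supseteq A$ with a frame $(u,v)$ over $A$ for some $\Lambda[K]$. Replace $\Sigma$, $\Lambda$ and $N$ by $\Sigma[K]$, $\Lambda[K]$ and $N\sqcup(N\times K)$. The two bijections of Lemma~\ref{lem.biset} persist. For $\nu\in\cR\cup\cL$ lift $m_\nu$ to $a_\nu\in A(s\nu,t\nu)$, and let $a$ vanish elsewhere. We claim that \eqref{twist} is a frame over $B$.

We have $P=\bigoplus_{\gamma\in\Lambda}A(o,s\gamma)u_\gamma$. The left map of \eqref{twist} takes the summands indexed by $\Lambda$ bijectively onto $\bigoplus_\gamma B(o,s\gamma)u_\gamma$, and the quotient of $P$ by this submodule is $\bigoplus_\gamma M(o,s\gamma)$. The other summands are indexed by the products $r\gamma$. By the uniqueness of this form,
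$$
\tilde u_{r\gamma}=\sum_{\gamma=\gamma'\gamma''}a_{r\gamma'}u_{\gamma''}
=a_ru_\gamma+(\text{terms with $\gamma''$ shorter than $\gamma$}).
$$
Group these summands according to $\gamma$. The induced map to the quotient is then triangular, and its diagonal components are the bijections in the first line of \eqref{decomp}. So the left map is bijective. The same argument applies to the right map, using
$$
\tilde v_{\beta l}=-v_\beta a_l+(\text{terms $-v_{\beta'}a_{\beta''l}$ with $\beta'$ shorter than $\beta$})
$$
and the second line of \eqref{decomp}. This proves the claim.

By Lemma~\ref{lem.frame}, $B\subseteq P$ is principal for $C=\k\Sigma$, and $A\subseteq P$ is principal for $D=\k\Lambda$. Let $\pi:C\to D$ be the quotient by $\k N$. The $D$-coaction is left $A$-linear, so it sends $x\tilde u_\sigma$ to the sum of the terms $x\tilde u_{\sigma'}\ot\gamma$ over all factorisations $\sigma=\sigma'\gamma$ with $\gamma\in\Lambda$. It is thus equal to $\bar\varrho$, and the $\bar e$-coinvariants are $A$.

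It follows that the projection $P\ot_BP\to P\ot_AP$ sends $\tau_C(c)$ to $\tau_D(\pi(c))$. Hence
$$
(\id\ot\pi)\circ\psi_C=\psi_D\circ(\pi\ot\id).
$$
Both entwinings are bijective, so comparing kernels shows that $\pi$ is entwined. Then $\bar A=A$ by Theorem~\ref{thm.direct}, and (b) holds.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor}]
Necessity follows from Lemma~\ref{lem.nec}. Conversely, let $M=A/B$ be a projective generator on both sides.

In cases (1) and (2), let $\cE$ consist of all non-zero idempotent matrices. All direct summands of the modules $M(1,f)$ and $M(f,1)$ are then $\cE$-sums. Given $f\in\cE$, choose a finitely generated direct summand of $M(1,f)$ containing the set $F$ of Lemma~\ref{lem.big}. It is the image of a monomorphism $B(1,g)\to M(1,f)$, $x\mapsto xm$. By that lemma, $m$ is a link with target $f$.

In case (3), let $\cE$ consist of the identity matrices, and choose the summand to be spanned by finitely many basis elements. The first cokernel in \eqref{link} is then free. The second is the quotient of a free module of infinite rank by a direct summand isomorphic to some $B^n$. It has the form $Q\oplus B^{(\aleph)}$, with $Q\oplus B^n$ free and $\aleph$ infinite, so it is free as well.

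In all cases, links with source $f$ exist by symmetry.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm.main}]
Necessity is Lemma~\ref{lem.nec}. For sufficiency we may assume $B\neq\k$, by Corollary~\ref{cor}. Put $M=A/B$. By hypothesis there are a vertex set $G=\{o\}\sqcup G_1\sqcup G_2$ labelled over $B$, and elements $a_i\in A(i,o)$ and $a_j\in A(o,j)$, such that
\begin{equation}\label{twosides}
A=B\oplus\bigoplus_{i\in G_1}B(o,i)a_i=B\oplus\bigoplus_{j\in G_2}a_jB(j,o),
\end{equation}
with all the maps $x\mapsto xa_i$ and $y\mapsto a_jy$ injective. Apply Lemma~\ref{lem.big} and its mirror image with $f=1$, and merge finitely many summands. We may then assume that, for some $i_0\in G_1$ and $j_0\in G_2$, the maps
\begin{equation}\label{unimod}
B\to M(i_0,o),\ \ y\mapsto[a_{i_0}]y,\qquad B\to M(o,j_0),\ \ x\mapsto x[a_{j_0}],
\end{equation}
are split monomorphisms. Here brackets denote classes modulo $B$.

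Let $\Lambda$ consist of the identities, of arrows $\beta_i$ from $i$ to $i_0$ for $i\in G_1\setminus\{i_0\}$, and of arrows $\gamma_j$ from $j_0$ to $j$ for $j\in G_2\setminus\{j_0\}$. Put $\beta_{i_0}=1_{i_0}$ and $\gamma_{j_0}=1_{j_0}$. Let $N$ consist of arrows $r_i$ from $i$ to $o$ for $i\in G_1$, and $l_j$ from $o$ to $j$ for $j\in G_2$. Apart from those involving identities, the only non-zero products in $\Sigma=\Lambda\sqcup N$ are declared to be
$$
\beta_ir_{i_0}=r_i,\qquad l_{j_0}\gamma_j=l_j.
$$

Take a partial frame $(u,v)$ over $A$ for $\Lambda$ in $P_0$, as in Lemma~\ref{lem.start}. Form \eqref{twist} with $a_{r_i}=a_i$ and $a_{l_j}=a_j$. Then
$$
\tilde u_{r_i}=a_i,\qquad\tilde u_{l_{j_0}}=a_{j_0}u_{\gamma_{j_0}},\qquad
\tilde u_{l_j}=a_{j_0}u_{\gamma_j}+a_ju_{1_j}\quad(j\neq j_0).
$$
The left map over $B$ takes values in the direct summand $\bigoplus_{\gamma\in\Lambda}A(o,s\gamma)u_\gamma$ of $P_0$. On the summands indexed by $\Lambda$ it is injective, with projective cokernel $\bigoplus_\gamma M(o,s\gamma)$. Project this cokernel onto its components indexed by $e$ and by the $\gamma_j$. The summands indexed by the $r_i$ then map bijectively onto the component at $e$. The summand indexed by $l_j$ maps into the component at $\gamma_j$ by the second map in \eqref{unimod}. So the left map is a split monomorphism. By symmetry so is the right map, and $\tilde v_{l_j}=-a_j$.

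The algebra $P_0$ is projective over $B$ on both sides. Lemma~\ref{lem.complete} therefore extends $(\tilde u,\tilde v)$ to a frame over $B$ for some $\Sigma[K]$ in some $P\supseteq P_0$. By Lemma~\ref{lem.frame}, $B\subseteq P$ is principal for $C=\k\Sigma[K]$. Let $\pi:C\to D$ be the quotient by the coideal spanned by the $r_i$ and the $l_j$.

The entries of $\tilde u_e=1$ and of $\tilde u_{r_i}=a_i$ are $\bar e$-coinvariant, because every right factor of $r_i$ other than $e$ is killed by $\pi$. Conversely, suppose that $p=\sum x_\sigma\tilde u_\sigma$ satisfies $\bar\varrho(p)=p\ot\bar e$. For $\sigma\notin N\cup\{e\}$, the coefficient of $\tilde u_{1_{s\sigma}}\ot\pi(\sigma)$ shows that $x_\sigma=0$. The coefficient of $\tilde u_{l_j}\ot\pi(1_j)$ shows that $x_{l_j}=0$. By \eqref{twosides}, the right coinvariants are exactly $A$. Symmetrically, the left coinvariants are $B\oplus\bigoplus_j\tilde v_{l_j}B(j,o)=A$. Hence $(P,C,\pi)$ is a realisation of $B\subseteq A$.
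\end{proof}

\end{document}
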